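# Coordinated Motion Planning with Small Delays is FPT on Discretized Polygons

Claude

*Autonomous unpublished manuscript*

## Abstract

In coordinated motion planning, $k$ robots must travel to their targets in a graph without colliding. The total travel length can be minimized in fixed-parameter tractable (FPT) time on discretized simple polygons (Deligkas, Eiben, Ganian and Kanj, ICALP 2026). That proof pauses robots at no cost, so it does not apply to objectives that measure time. Eiben, Ganian and Kanj (SoCG 2023) asked whether the total arrival time is tractable on grids, and whether their algorithms extend to grids with obstacles.

We consider arbitrary grid graphs with $h$ holes. We decide in time $f(k,h,\lambda)\cdot n^{O(1)}$ whether the robots can meet individual deadlines that exceed their shortest travel times by at most $\lambda$. It follows that minimizing the total arrival time is FPT in $k$ alone on discretized simple polygons that remain 2-connected without the targets, under mild conditions on the terminals. A separate argument covers all instances on rectangular grids. The main proof encodes the whole polygon by wires, in a way that resembles the weaving reduction of Deligkas et al., and obtains a structure of bounded twin-width.

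## 1 Introduction

In Coordinated Motion Planning (CMP), or multi-agent pathfinding, $k$ robots move simultaneously on a graph from their starts to their targets. A schedule can be judged by distance or by time. The two usual measures of time are the *makespan*, which is the last arrival time, and the *total arrival time*, also called the sum of costs [18]. This paper is about time.

Eiben, Ganian and Kanj [12] proved that makespan and total length are FPT in $k$ on rectangular grids. They left two questions. The first concerns other objectives, namely total arrival time and maximum travel length. The second concerns grids with obstacles. For total length, Deligkas, Eiben, Ganian and Kanj [10] have since handled discretized simple polygons. For time, we know of no exact FPT algorithm on this class. On general graphs, makespan is W[1]-hard in $k$ [13].

**Contributions.** The *delay* of a robot is its arrival time minus the distance from its start to its target. Our main result holds for every grid graph, and it also holds if robots vanish on arrival.

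**Theorem 1.** *Given an $n$-vertex grid graph with $h$ holes, $k$ robots, and integers $0\le\lambda_1,\dots,\lambda_k\le\lambda$, one can find a schedule in which each robot $i$ has delay at most $\lambda_i$, or report that there is none, in time $f(k,h,\lambda)\cdot n^{O(1)}$ for a computable function $f$.*

The total arrival time equals the total delay plus a constant. Bounding the optimal delay therefore gives algorithms with $k$ as the only parameter.

**Theorem 2.** *Minimizing the total arrival time is FPT in $k$ in each of the following cases.*

- *(a) The graph is a discretized simple polygon, no start is a target, deleting the targets leaves a 2-connected graph, and every target has a neighbor in that graph.*
- *(b) The graph is a 2-connected discretized simple polygon, and robots vanish on arrival.*
- *(c) The graph is a rectangular grid. Here the maximum travel length can be minimized in FPT time as well.*

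Part (c) answers the first question of [12] in its original setting. It is a short extension of known techniques. Theorem 1 and parts (a) and (b) carry time-optimal planning over to grids with obstacles. They answer the second question only in part: we do not settle makespan with $k$ as the only parameter.

Two of our steps resemble ideas from [10], whose terminology we adopt. The first is *weaving*, which replaces a region of the grid by wires that cross without meeting. The second is to group vertices into *sectors* by their roadmaps to the terminals, a notion that originates in [5].

In [10], the interior of a rectangle is woven after the robots have been rerouted so that none turns or waits there. This rerouting freezes the other robots, which deadlines do not allow. We instead weave the entire polygon and reroute nobody. A robot may still turn in the interior, because first-order logic can name the turning point by two wires.

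The proof has four ingredients:

1. a reduction that opens the holes and keeps distances recoverable;
2. a weaving step, after which disjoint shortest paths are first-order definable;
3. a bound on the twin-width of the woven structure; and
4. sectors defined by arrival times, which reduce collision avoidance to disjoint shortest paths.

**Further Related Work.** De Berg, Gudmundsson, Kramer, Rieck and Wong [4] recently simplified and accelerated the algorithms of [12] by classifying configurations by the relative order of the robots; see also [15]. Our proof of Theorem 2(c) follows that approach. For makespan on trees, an FPT additive approximation and an exact algorithm for trees without degree-2 vertices appear in [11].

Disjoint Shortest Paths is FPT on planar graphs [17]. That result does not apply here, since two robots may use the same vertex at different times. We also borrow the description of square complexes by chords [2], greedy extremal paths [1], the monotonicity of distance differences along shortest paths [3], and the twin-width argument for stack and queue layouts [6].

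## 2 Preliminaries

A *grid graph* is a finite connected subgraph of the unit grid, with its natural drawing. A *hole* is a bounded face that is not a unit square. A grid graph without holes is *solid*. Every connected discretized simple polygon in the sense of [10] is solid.

A *row* is a maximal horizontal path and a *column* is a maximal vertical path. Either may be a single vertex. We write $d_G$ for the distance in $G$.

**The Motion Planning Problem.** Robot $i$ has a start $s_i$ and a target $t_i$. The starts are distinct, and so are the targets. In each step, every robot waits or moves along an edge. No two robots may occupy the same vertex, or traverse the same edge in opposite directions, at the same time.

The *arrival time* $A_i$ is the first time from which robot $i$ stays at $t_i$ forever. In the *vanishing variant*, its route instead ends at $t_i$ at time $A_i$, and the robot is then removed. The delay is $A_i-d_G(s_i,t_i)$.

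**Twin-Width.** Let $\mathfrak A$ be a finite structure with a linear order and with unary and binary relations. An *$N$-division* consists of two partitions $I_1,\dots,I_N$ and $J_1,\dots,J_N$ of the order into intervals. The *zone* $I_a\times J_b$ is *constant* if $I_a\cap J_b=\emptyset$ and every binary relation, and every converse of one, contains all or none of its pairs.

**Theorem 3** ([7, 8]). *Suppose that $\mathfrak A$ has $\rho$ relations and that every $N$-division has a constant zone. Then the twin-width of $\mathfrak A$ is bounded in terms of $N$ and $\rho$. A first-order sentence $\varphi$ can be evaluated on $\mathfrak A$ in time $g(N,\rho,|\varphi|)\cdot|\mathfrak A|^{O(1)}$, for a computable function $g$.*

The hypothesis makes the adjacency matrix $N$-mixed-free, so the grid theorem of [8] bounds the twin-width. A contraction sequence for an ordered structure is computed in [7], and the model-checking algorithm is in [8].

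## 3 Technical Overview

**Step 1: Opening the holes.** We delete one stack of parallel edges per hole and obtain a solid graph $H$. The original distance to a target is a minimum of boundedly many shifted distances in $H$.

**Steps 2–3: Weaving.** We discard all vertices of $H$ and keep only wires between points of its boundary. The horizontal wires do not cross each other, and neither do the vertical ones. The resulting structure has bounded twin-width. It still determines the vertices, the shortest paths, and whether given pairs can be joined by disjoint shortest paths.

**Step 4: Sectors.** A robot with a given current delay can be at a given vertex at only one time. We compare these times over all robots and delays. Each route splits into boundedly many pieces on which the comparisons do not change. Two pieces can collide only if they record the same ties, and in that case they must be disjoint. A first-order sentence can guess the ends of all pieces and test these conditions.

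## 4 Initial Setup

Call two edges *opposite* if they are opposite sides of a square face. A *ladder* is a class of the reflexive and transitive closure of this relation, and its edges are its *rungs*. A ladder is *vertical* if its rungs are stacked vertically, and *horizontal* otherwise. The ends of the rungs form two straight paths, the *rails*.

**Lemma 4.** *A shortest path in a grid graph uses at most one rung of each ladder.*

*Proof.* Suppose a subpath begins and ends with rungs of one vertical ladder, at heights differing by $y$. Its length is at least $y+2$. A rail and at most one rung join its ends by a path of length at most $y+1$. Horizontal ladders are symmetric. ∎

Let $H$ be solid. Let $P$ be the set of points within $\ell_\infty$-distance $1/4$ of $H$ or of one of its square faces. Then $P$ is a closed disc.

The *midline* of a ladder is the segment through the midpoints of its rungs, prolonged by $1/4$ at both ends. It is a chord of $P$ that meets $H$ only in these rungs. A ladder *separates* two points if its midline does. Let $I(u,v)$ be the set of vertices on shortest $u$–$v$ paths in $H$.

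**Lemma 5.** *For vertices $u,v,w,z$ of a solid graph $H$, the following hold.*

1. *$d_H(u,v)$ is the number of ladders separating $u$ from $v$.*
2. *$w\in I(u,v)$ if and only if no ladder separates $w$ from both $u$ and $v$.*
3. *The vertical ladders separating $u$ from $v$ can be ordered so that, for every point of $P$ off their midlines, those separating it from $u$ form an initial segment. The same holds for horizontal ladders.*
4. *Every straight path $R$ has a vertex $g$, the gate of $z$, with $d_H(z,x)=d_H(z,g)+d_H(g,x)$ for all $x\in R$.*

*Proof.* A path uses an odd number of rungs of a ladder exactly when the ladder separates its ends. With Lemma 4 this gives (1).

A ladder contributes $2$ to $d_H(u,w)+d_H(w,v)-d_H(u,v)$ if it separates $w$ from both $u$ and $v$, and $0$ otherwise. This gives (2).

Parallel midlines are disjoint chords. For those that separate $u$ from $v$, the sides containing $u$ are therefore nested. This gives (3).

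For (4), apply (3) to the ends of $R$. Some $g\in R$ lies on the same side as $z$ of every ladder crossed by $R$. No other ladder separates two vertices of $R$, so the equality follows from (1). ∎

**Reduction Rule 1.** For each hole of $G$, choose a highest horizontal edge that has the hole directly below it. Delete all rungs of the ladder containing this edge. Call the result $H$.

Each deleted ladder leads upward from its hole to the outer face or to a hole that reaches higher. The deleted edges thus form a tree in the dual graph. Hence $H$ is connected, and all holes merge with the outer face. So $H$ is solid. The rails of the deleted ladders remain in $H$.

**Lemma 6.** *For every vertex $t$, one can compute in FPT time a set $Z_t$ of at most $(2h+1)^h$ pairs $(z,\kappa)$ such that, for all $v$,*
$$d_G(v,t)=\min_{(z,\kappa)\in Z_t}\bigl(\kappa+d_H(z,v)\bigr).$$

*Proof.* Start with $(t,0)$ and perform $h$ rounds. In each round, consider every current pair $(z,\kappa)$ and each of the $2h$ rails $R$ of the deleted ladders. Let $g$ be the gate of $z$ on $R$, and let $gg'$ be the deleted rung at $g$. Add the pair $(g',\,\kappa+d_H(z,g)+1)$. Every pair satisfies $d_G(t,z)\le\kappa$, so the minimum is at least $d_G(v,t)$.

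Conversely, consider a $t$–$v$ walk that uses $j\le h$ deleted edges. We claim that after $j$ rounds, $\kappa+d_H(z,v)$ is at most its length for some pair. This is clear for $j=0$.

Otherwise let $ww'$ be its last deleted edge, with $w$ on the rail $R$. By induction, some pair $(z,\kappa)$ works for the part of the walk ending at $w$. Since $d_H(g',w')=d_H(g,w)$, we have
$$\kappa+d_H(z,g)+1+d_H(g',v)\le\kappa+d_H(z,w)+1+d_H(w',v).$$
This proves the claim. By Lemma 4, a shortest path uses at most $h$ deleted edges. ∎

## 5 Weaving the Polygon

From now on, rows, columns and ladders belong to $H$ unless they are called deleted.

**Reduction Rule 2.** Prolong every row and column by $1/4$ at both ends. These segments and all midlines are the *wires*, and their ends are the *ports*. Replace $H$ by the structure $\mathfrak W$ on the ports that has:

- the linear order given by a walk around the boundary of $P$, starting at a corner;
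- a binary relation joining the two ends of each wire; and
- unary relations recording the kind of each wire and which of its ends a port is.

The structure has $O(n)$ elements. All wires are chords of $P$, and parallel wires are disjoint.

We encode a vertex by the west port of its row and the south port of its column. A row and a column share a vertex exactly when their ports alternate in the order. Hence formulas can quantify over vertices.

The side of a midline on which a port lies can be read from the order. A vertex lies on the same side of a horizontal midline as the ports of its row. It lies on the same side of a vertical midline as the ports of its column. Hence formulas can say that a ladder separates two vertices or ports.

By Lemma 5, they can also express adjacency in $H$ and the relation $w\in I(u,v)$. Finally, $w$ is west of $w'$ in a common row exactly when some vertical ladder separates $w'$ from both $w$ and the west port of that row.

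A *monotone matching* is an increasing or decreasing partial injection on the ports. We call a relation on vertices *definable* if a formula expresses it after unary relations and monotone matchings are added to $\mathfrak W$. The formula length and the number of added relations must be bounded by a computable function of $k,h,\lambda$, and all of them must be computable in FPT time. For example, two unary relations name any given vertex.

**Lemma 7.** *For vertices $z,z'$ and an integer $c$, the set $\{v: d_H(v,z)-d_H(v,z')\ge c\}$ is definable.*

*Proof.* Let $C_1,\dots,C_p$ and $L_1,\dots,L_q$ be the vertical and horizontal ladders separating $z$ from $z'$, ordered as in Lemma 5(3). Let $X(v)$ and $Y(v)$ count those of each kind that separate $v$ from $z$. Then
$$d_H(v,z)-d_H(v,z')=2X(v)+2Y(v)-p-q.$$
So we must define the condition $X(v)+Y(v)\ge m$ for a given integer $m$. It is trivial if $m\le0$. Otherwise it holds exactly when $v$ is separated from $z$

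- by $C_m$, or
- by $L_m$, or
- by both $C_a$ and $L_b$, for some $a,b\ge1$ with $a+b=m$.

Represent each ladder by its smaller port. Mark $C_m$ and $L_m$ if they exist, and add the relation $\{(C_a,L_b):a+b=m\}$.

It remains to split this relation into monotone matchings. The starting point of the order lies on the $z'$-side of $C_a$ for an initial segment of indices $a$. On this segment, the intervals between the two ports of $C_a$ are nested and growing. On the remaining indices they are nested and shrinking. Thus the smaller ports form at most two monotone sequences. The same holds for the $L_b$, so four monotone matchings suffice. ∎

A step of robot $i$ along an edge is *forward* if it decreases $d_G(\cdot,t_i)$. Otherwise it is *backward*, and it increases this distance by one because $G$ is bipartite.

**Lemma 8.** *For robots $i,j$ and an integer $c$, the following are definable:*

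1. *$d_G(v,t_i)-d_G(v,t_j)\ge c$;*
2. *the relation $F_i(u,v)$, meaning $d_G(u,t_i)-d_G(v,t_i)=d_H(u,v)$;*
3. *"$uv$ is an edge of $G$ and the step from $u$ to $v$ is forward for $i$", and likewise for backward steps.*

*Proof.* By Lemma 6, condition (1) compares two minima. It is therefore a Boolean combination of predicates from Lemma 7. So is the statement that a given pair of $Z_{t_i}$ attains the minimum at a vertex.

For (2), we show that $F_i(u,v)$ holds exactly when some $(z,\kappa)\in Z_{t_i}$ attains the minimum at $u$ and has $v\in I(u,z)$. Suppose $F_i(u,v)$ holds, and take a pair attaining the minimum at $v$. Then
$$d_G(u,t_i)\le\kappa+d_H(z,u)\le\kappa+d_H(z,v)+d_H(u,v)=d_G(u,t_i),$$
so both inequalities are equalities. Conversely, such a pair gives $d_G(v,t_i)\le d_G(u,t_i)-d_H(u,v)$, and the reverse inequality always holds.

For edges of $H$, part (3) follows from (2). A deleted rung joins the east end of one row to the west end of another, and we add a relation joining these two ports. For each deleted ladder, the ports involved lie on two straight segments of the boundary of $P$. They therefore form a monotone matching. Unary marks on these ports record which direction is forward for each robot. ∎

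The next lemma shows that weaving retains enough information to route several paths at once.

**Lemma 9.** *For every $m$, one can compute a formula over $\mathfrak W$, independent of $H$, which says that $H$ has pairwise vertex-disjoint shortest paths from $u_a$ to $v_a$ for $a=1,\dots,m$.*

*Proof.* We show that any solution can be sorted from west to east and then replaced by a greedy one.

*Sorting a solution.* Join two rows if a horizontal ladder connects them. Since every ladder separates $H$, this gives a tree. A shortest path follows a path of this tree and meets each of its rows in one segment.

Consider two disjoint shortest paths that share a row. Their shared rows form a subpath of the tree. In each shared row, one path lies west of the other. It is the same path in consecutive shared rows, because in both rows the order agrees with the order of the rungs used between them. Thus "west of" is a well-defined relation on the paths.

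This relation is acyclic. Intersection graphs of subtrees are chordal [14], so a shortest directed cycle would be a triangle. Three pairwise intersecting subtrees have a common node, and in that row the three paths are linearly ordered. So we can number the paths of any solution so that each lies east of all earlier ones in every shared row.

*One greedy step.* Suppose that formulas define the vertex sets of paths $Q_1,\dots,Q_{a-1}$. Write $u=u_a$ and $v=v_a$. Call a vertex *admissible* if it belongs to $I(u,v)$ and lies strictly east of all vertices of $Q_1,\dots,Q_{a-1}$ in its row. Call a rung or a path admissible if all its vertices are.

Let $L_1,\dots,L_q$ be the horizontal ladders separating $u$ from $v$, in order. For $w\in I(u,v)$, let $X(w)$ count the vertical ladders separating $w$ from $u$. These ladders form an initial segment of those separating $u$ from $v$. Hence $X(w)\le X(w')$ is expressible by set inclusion. Both ends of a rung $e$ of $L_j$ inside $I(u,v)$ have the same value, which we denote by $X(e)$.

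Choose a rung $e_j\in L_j$ inside $I(u,v)$ for each $j$. No horizontal ladder separates the far end of $e_j$ from the near end of $e_{j+1}$. These ends therefore lie in one row, at distance $|X(e_{j+1})-X(e_j)|$. The same applies to $u$ and $e_1$, and to $e_q$ and $v$. So the chosen rungs determine a $u$–$v$ path, and it is shortest exactly when
$$X(e_1)\le\dots\le X(e_q).$$
Such a shortest path is admissible exactly when $u$, $v$ and the chosen rungs are.

By Lemma 5(2), the rungs of $L_j$ inside $I(u,v)$ are consecutive. Along them, $X$ changes by one at each step and never repeats, so it is monotone. Admissibility removes a western portion of these rungs. Hence the values of the admissible rungs of $L_j$ form an integer interval $[l_j,r_j]$, possibly empty.

Call an admissible rung $e\in L_j$ *good* if every earlier ladder has an admissible rung of value at most $X(e)$, and every later ladder has one of value at least $X(e)$. All rungs that an admissible shortest path uses in $L_1,\dots,L_q$ are good.

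Suppose that every $L_j$ has a good rung. The good values on $L_j$ form the interval $[\alpha_j,\beta_j]$, where
$$\alpha_j=\max_{j'\le j}l_{j'},\qquad \beta_j=\min_{j'\ge j}r_{j'}.$$
Both sequences are nondecreasing. Let $e_j$ be the westmost good rung of $L_j$, so that $X(e_j)\in\{\alpha_j,\beta_j\}$.

We claim that $X(e_j)\le X(e_{j+1})$. Otherwise $X(e_j)=\beta_j>\alpha_{j+1}=X(e_{j+1})$. Then the values $\alpha_{j+1}$ and $\alpha_{j+1}+1$ are good on both ladders. Moreover, $X$ decreases eastward on $L_j$ and increases eastward on $L_{j+1}$. This is impossible, because on both ladders these two values occur on the two sides of the same vertical ladder.

Thus an admissible shortest path exists exactly when $u$ and $v$ are admissible and every $L_j$ has a good rung. In that case, let $Q_a$ be the path through the westmost good rungs. A vertex lies on $Q_a$ exactly when it lies, in its row, weakly between two vertices taken from $u$, $v$ and the ends of these rungs. Both the existence condition and this description are first-order. In each row, $Q_a$ reaches no further east than any other admissible shortest path.

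*The formula.* It says that, for some numbering of the pairs, all $m$ greedy steps succeed. If they do, the paths $Q_a$ are disjoint. Conversely, take a sorted solution $P_1,\dots,P_m$. By induction on $a$, the path $P_a$ is admissible in step $a$. So $Q_a$ exists and reaches no further east than $P_a$ in any row. ∎

The formula can also require the paths to avoid a list of vertices. We treat these vertices as one-vertex paths and remove repetitions by a case distinction on their equalities.

## 6 Bounding the Twin-Width

**Lemma 10.** *Add any unary relations and $\mu$ monotone matchings to $\mathfrak W$. For $N=18+4\mu$, every $N$-division has a constant zone.*

*Proof.* At most $2N-1$ zones have $I_a\cap J_b\ne\emptyset$. A monotone matching meets at most $2N-1$ zones, and so does its converse.

The horizontal wires form a non-crossing matching. The two partitions have a common refinement into fewer than $2N$ intervals. Contracting these intervals turns the matching into an outerplanar graph, which has fewer than $4N$ edges once loops and parallel edges are removed. Each edge accounts for at most two zones, and loops lie in zones already counted. So the horizontal wires meet fewer than $8N$ further zones. The same holds for the vertical wires.

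We have counted fewer than $(18+4\mu)N=N^2$ zones. Every other zone is constant. ∎

By Theorem 3, a sentence of bounded length that is built from definable relations can now be evaluated in FPT time.

## 7 Sectors and Templates

A *clock* is a pair $c=(i,\delta)$, where $i$ is a robot and $\delta\in\{0,\dots,\lambda\}$. Its reading at a vertex $v$ is
$$\theta_c(v)=d_G(s_i,t_i)+\delta-d_G(v,t_i).$$
Robot $i$ *runs on* $c$ at time $\tau$ if it is at a vertex $v$ with $\theta_c(v)=\tau$. It starts on $(i,0)$. A forward step, a wait and a backward step raise $\delta$ by $0$, $1$ and $2$, respectively. On arrival, $\delta$ is the delay.

**Definition 11.** The *roadmap* of $v$ for a clock $c$ is the vector of signs of $\theta_c(v)-\theta_{c'}(v)$ over all clocks $c'$. A *$c$-sector* is the set of all vertices with a given roadmap for $c$. Its *tie set* consists of the clocks $c'$ with sign zero.

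Sectors are definable by Lemma 8(1). A forward step of robot $i$ raises $\theta_{(i,\delta)}$ by one and raises every other reading by at most one. This gives the following.

**Observation 12.** *Let $c$ be a clock of robot $i$. Along a path of forward steps of $i$, each difference $\theta_c-\theta_{c'}$ is nondecreasing. Such a path changes its $c$-sector at most $2k(\lambda+1)$ times. If both its ends lie in one $c$-sector, then so does the whole path.*

A *template* assigns to each robot $i$ a sequence of at most
$$M=(\lambda+1)\bigl(1+h+4k(\lambda+1)\bigr)$$
*pieces*. Each piece has a clock of $i$, a roadmap for that clock, and a label *short* or *long*.

The first clock is $(i,0)$, and the last is $(i,\delta_i)$ with $\delta_i\le\lambda_i$. Between consecutive pieces, $\delta$ rises by $0$, $1$ or $2$. We call this transition a forward, waiting or backward *link*, respectively. Put $A_i=d_G(s_i,t_i)+\delta_i$.

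A *realization* chooses a first vertex $u_a$ and a last vertex $v_a$ for every piece $a$. Call a vertex *special* if it is a target or the last vertex of a piece followed by a backward link. We require the following.

- **(T1)** The first piece of robot $i$ starts at $s_i$, and its last piece ends at $t_i$.
- **(T2)** Each piece $a$ of robot $i$ satisfies $F_i(u_a,v_a)$, and both ends have the prescribed roadmap. The ends are equal exactly when the piece is short.
- **(T3)** For consecutive pieces $a,b$, going from $v_a$ to $u_b$ is a step in $G$ of the kind given by their link.
- **(T4)** No two links traverse the same edge in opposite directions at the same time. The link after a piece $a$ with clock $c$ starts at time $\theta_c(v_a)$.
- **(T5)** For each tie set $K$, the short pieces with tie set $K$ have distinct vertices. The long pieces with tie set $K$ have pairwise disjoint shortest $u_a$–$v_a$ paths in $H$ that avoid those vertices and all special vertices.
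- **(T6)** If a short piece with clock $c$ lies at the target $t_j$ of another robot, then $\theta_c(t_j)<A_j$.

We omit (T6) in the vanishing variant.

**Lemma 13.** *A schedule with delays at most $\lambda_1,\dots,\lambda_k$ exists if and only if some template has a realization.*

*Proof.* Take such a schedule and consider each route up to its arrival. Call the targets and the starting vertices of backward steps special. There are at most $k(\lambda+1)$ of them.

Removing its waits and backward steps splits a route into at most $\lambda+1$ shortest paths. Split these further at deleted edges, at changes of sector, and before and after each visit to a special vertex. By Lemma 4 and Observation 12, at most $M$ pieces result. Label the one-vertex pieces short and the others long.

Conditions (T1)–(T4) and (T6) hold. For (T5), suppose two pieces have the same tie set and share a vertex. Each of their clocks belongs to that tie set, so both pieces visit the vertex at the same time. They must therefore be the same piece.

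Conversely, take a realization and join the paths from (T5) by the links. By (T2), every step inside a piece is forward. By Observation 12, each piece stays in its sector. Induction along a route shows that a piece with clock $c$ visits its vertex $w$ at time $\theta_c(w)$. In particular, robot $i$ is at $t_i$ at time $A_i$, and we let it stay or vanish there.

Suppose two pieces visit a vertex at the same time. Their clocks agree at that vertex, so their tie sets are equal. This contradicts (T5). A collision with a robot that has already arrived is excluded by (T6), since long pieces avoid all targets.

It remains to exclude two robots exchanging the ends of an edge.

- If one of the steps is backward, it is a link and starts at a special vertex. The other step enters this vertex, so it is also a link.
- If both steps are forward, the difference of the two clocks is $-1$ at one end of the edge and $+1$ at the other. Both robots change sector, so again both steps are links.

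Either case contradicts (T4). ∎

## 8 Putting it Together

**Proof of Theorem 1.** Apply Reduction Rules 1 and 2, and enumerate all templates. Their number depends only on $k$, $h$ and $\lambda$. For each template, we express the existence of a realization by a sentence of bounded length.

Conditions (T1)–(T3) are definable by Lemma 8, and (T5) is definable by Lemma 9. Since the template fixes the numbers $\theta_c(t_j)$ and $A_j$, condition (T6) is a list of requirements $u_a\ne t_j$.

For (T4), suppose the links after pieces $a$ and $b$, with clocks $c$ and $c'$, traverse one edge in opposite directions. Then $\theta_{c'}(v_b)=\theta_{c'}(v_a)\pm1$, where the kind of the second link determines the sign. So the links are simultaneous exactly when $\theta_c(v_a)-\theta_{c'}(v_a)$ equals this prescribed value. This is definable by Lemma 8(1).

Lemma 10 and Theorem 3 evaluate the sentence in FPT time, and Lemma 13 gives correctness. To output a schedule, fix the vertices $u_a,v_a$ one at a time, trying all candidates by means of unary marks. Then construct the greedy paths of Lemma 9. ∎

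We now bound the optimal delay. Let $G^\circ$ be $G$ minus the targets, or $G$ itself in the vanishing variant. An instance is *$r$-passable* if $G^\circ$ is connected, contains all starts, and satisfies the following.

- **(P1)** Any two edges of $G^\circ$ with a common end lie on a cycle of $G^\circ$ of length at most $r$.
- **(P2)** Each robot has an $s_i$–$t_i$ path of length at most $d_G(s_i,t_i)+r$ that lies in $G^\circ$, except possibly for $t_i$.

**Lemma 14.** *On $r$-passable instances, minimizing the total arrival time is FPT in $k+h+r$.*

*Proof.* If $G^\circ$ has at most $r+k+2$ vertices, use brute force. Otherwise we construct a schedule whose delays are at most a computable $\Lambda(k,r)$. Every delay in an optimal schedule is then at most $k\Lambda$, and we can apply Theorem 1 to all delay vectors with this bound. Distances below are taken in $G^\circ$.

*Local rearrangements.* Put $D=k(k+6)$. We claim that if two placements in $G^\circ$ differ by distance at most $D$ for each robot, one can be turned into the other in a bounded number of steps.

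For each robot, choose a connected subgraph that contains both its positions and has between $r+k+2$ and $D+r+k+2$ vertices. *Thicken* it by adding a cycle from (P1) for every two adjacent edges. The result is 2-connected. While two of the subgraphs intersect, replace them by the thickening of their union.

After fewer than $k$ merges we have disjoint 2-connected subgraphs of bounded size. None is a cycle, since each has more than $r$ vertices and contains a cycle of length at most $r$. Each has at least two unoccupied vertices. On a 2-connected graph other than a cycle, with at least two unoccupied vertices, every placement is reachable from every other [16]. This proves the claim.

*The schedule.* Let the goal $g_i$ be the last vertex in $G^\circ$ of the path from (P2). From its goal, a robot can step to its target or vanish. Repeatedly perform the first applicable operation on the remaining robots.

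1. If a robot is within distance $D$ of its goal, move it there by a local rearrangement, exchanging it with any occupant. Then let it leave $G^\circ$.
2. If two robots are within distance $2$, use a local rearrangement to advance each robot $i$ along a shortest path to $g_i$. Robot $i$ advances by $(k-i+1)(k+5)+e_i$, where the numbers $e_i\in\{0,\dots,k-1\}$ are chosen to make the new positions distinct.
3. Otherwise, let every robot take one step toward its goal. This causes no collision.

For robots $i<j$ at positions $p_i,p_j$, put $\phi_{ij}=d(p_j,g_i)-d(p_i,g_i)$. Operation 3 does not decrease $\phi_{ij}$, and operation 2 increases it by at least $6$. A pair can trigger operation 2 only if $|\phi_{ij}|\le2$. So it does so at most once between consecutive uses of operation 1.

Hence operations 1 and 2 occur at most $k+k^3$ times in total. Each takes bounded time and displaces every robot by a bounded distance. Together with (P2), this bounds the delays. ∎

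**Proof of Theorem 2.** *Parts (a) and (b).* Here $h=0$, and we show that the instance is $48k^2$-passable.

A bounded face of $G^\circ$ is a unit square or consists of squares that each have a target as a corner. Its boundary therefore has at most $16k$ edges. Since $G^\circ$ is 2-connected, the outer face occurs at most once around a vertex. Any two edges at that vertex thus have at most three consecutive bounded faces between them, on one side. Their boundaries give (P1).

Condition (P2) is trivial in case (b). In case (a), let $T$ be a path between two vertices of $G^\circ$ whose inner vertices are targets, with at least one inner vertex. Join its ends by a path $R$ in $G^\circ$ such that $R\cup T$ encloses as few squares as possible.

Each edge of $R$ borders an enclosed square. This square has a target as a corner, since otherwise we could reroute $R$ along its other three sides and enclose fewer squares. So $R$ has at most $16k$ edges. Now take a shortest path from $s_i$ to a neighbor of $t_i$ in $G^\circ$, and bypass its at most $k$ stretches of targets in this way. This gives (P2), and Lemma 14 applies.

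*Part (c).* The *type* of a configuration consists of the weak orders of its $x$-coordinates and of its $y$-coordinates. There are at most $k^{2k}$ types.

Between two configurations of the same type, let every robot move horizontally at full speed, then vertically at full speed, and then wait. A robot going from column $x$ to column $x'$ is in column $\operatorname{median}(x-\tau,x',x+\tau)$ at time $\tau$. Thus robots in different columns keep their strict horizontal order. Robots in the same column start their vertical motion together and keep their strict vertical order. There is no collision, and every robot uses the minimum possible time and length.

Cut an optimal schedule at the arrival times into at most $k$ periods. Within a period, go from the current configuration to the last one of the same type in the way just described, waiting as needed. Then perform one step of the original schedule, and repeat. No arrival time or travel length increases. The result has $O(k^{2k+1})$ phases, each of which is a single step or joins two configurations of the same type.

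Guess the kinds of the phases, the types between them, and the signs of all coordinate changes. Also guess the phase after which each robot stays at its target. Discard a guess if a single step reverses the order of two robots that share a row or column both before and after it, since this is exactly an exchange along an edge.

The coordinates and durations are then governed by an integer linear program whose number of variables depends only on $k$. Its constraints enforce the starts, the targets, the types and the rectangle. They also bound each robot's $\ell_1$-displacement in a phase by the duration of that phase. Both objectives can be expressed in this program, which Lenstra's algorithm [9] solves in FPT time. ∎

## 9 Conclusion

We have shown that deadlines close to the shortest travel times can be handled in FPT time on grid graphs with few holes. We derived FPT algorithms for the total arrival time with the number of robots as the only parameter. Weaving the whole polygon avoids the rerouting step that confined the technique of [10] to distance objectives.

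Our method needs a bounded set of clocks that is known in advance. A robot that waits for a long time may resume on a clock that depends on where it waited. This leaves two questions.

1. Is makespan FPT in $k$ alone on discretized simple polygons? Theorem 1 decides whether the makespan is at most $T$ only with $T-\min_i d_G(s_i,t_i)$ as an additional parameter.
2. Can the connectivity assumptions in Theorem 2(a) and (b) be removed?
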